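\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amscd}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main1}{Main Theorem 1}
\newtheorem*{main2}{Main Theorem 2}
\newtheorem*{main3}{Main Theorem 3}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Dsg}{\mathsf{D}_{\mathrm{sg}}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\lotimes}{\otimes^{\mathbf{L}}}
\newcommand{\xra}{\xrightarrow}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\bExt}{\overline{\operatorname{Ext}}{\vphantom E}}
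\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{\mathbf{R}Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\idim}{\operatorname{injdim}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\dx}{\operatorname{dx}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\rank}{\operatorname{rank}}

\begin{document}
\title{Building the residue field from quotients and direct summands of its syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a finitely generated module over a commutative noetherian local
ring $(R,\m,\kk)$. We prove that the map
$\Ext_R(\kk,M)\to\Ext_R(\kk,M/\m M)$ is nonzero in some degree at most $n$
if and only if $\kk$ is a direct summand of the tensor product of $M$ with a
free complex concentrated in degrees $0,\dots,n$. Such a module therefore
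detects finite projective and injective dimension of every module through
$n+1$ consecutive vanishings, and $n$ vanishings do not suffice. This
strengthens a recent Gorenstein criterion of Ferraro. We also prove that if
the $n$th syzygy of $\kk$ is decomposable, then $R$ is uniformly dominant,
with the sharp bound $n-1$ on its dominant index. Finally, we settle the
structural form of a question of Takahashi: if a syzygy of $\kk$ has a nonzero
proper direct summand of finite Gorenstein dimension, then $R$ is a
hypersurface of multiplicity two. We determine exactly which complete rings
occur.
\end{abstract}
\maketitle

\section{Introduction}

We work over a commutative noetherian local ring $(R,\m,\kk)$. Apart from
injective ones, all modules are finitely generated. The letter $F$ is reserved
for the minimal free resolution of $\kk$. We set $b_j=\rank F_j$ and denote
the $n$th syzygy of a module $M$ by $\Omega^nM$.

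Pieces of the syzygies of $\kk$ tend to behave like $\kk$ itself. By a theorem
of Dutta \cite{Dutta}, a nonzero direct summand of $\Omega^n\kk$ can have
finite projective dimension only when $R$ is regular. Avramov \cite{extremal}
showed that the Betti numbers of a nonzero quotient of a finite direct sum of
syzygies of $\kk$ grow as fast as those of $\kk$. Takahashi \cite{tak} asked
whether a summand of finite Gorenstein dimension forces $R$ to be Gorenstein.
For $n\le2$ he proved this, and went on to determine the structure of the ring
when the summand is proper.

Takahashi's question was recently answered by Ferraro \cite{Ferraro}, by means
of the maps
\[
\varepsilon_M^n\colon\Ext_R^n(\kk,M)\longrightarrow\Ext_R^n(\kk,M/\m M)
\]
studied earlier by Avramov and Iyengar \cite{AI}. If $M$ is a nonzero quotient
of a finite direct sum of syzygies of $\kk$, then some $\varepsilon^n_M$ is
nonzero. Ferraro proved that $R$ is Gorenstein when $\varepsilon_M^n\ne0$ and
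the bounded cohomology $\bExt_R^i(M,\kk)$ vanishes for some $i>\depth R-n$.
This applies when $\Ext_R^i(M,R)=0$ for $i\gg0$. For vanishing against modules
other than $R$, the closest results are the following.
\begin{enumerate}
\item Over Cohen--Macaulay rings of minimal multiplicity and their quotients
by regular sequences, Ghosh and Puthenpurakal \cite{GP} give criteria for
regularity and Gorensteinness in terms of $\Ext$ and $\Tor$ of quotients of
syzygies of $\kk$.
\item Dey and Kobayashi \cite{DK} show that Burch submodules detect finite
projective dimension through two consecutive vanishings of $\Tor$; see also
\cite{DKT,GS}. These modules satisfy $\varepsilon_M^1\ne0$.
\end{enumerate}
Our first result shows that the condition $\varepsilon_M^n\neq0$ means that
$\kk$ can be built from $M$ in the derived category $\D(R)$ in one explicit
way.

\begin{main1}[Theorem~\ref{thm:build} and Corollary~\ref{cor:test}]
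Let $M$ be a module and $n\ge0$. One has $\varepsilon_M^a\ne0$ for some
$a\le n$ if and only if $\kk$ is a direct summand of $M\otimes_RF_{\le n}$ in
$\D(R)$. When this holds, the following are true for every module $N\ne0$ and
every $j\ge0$.
\begin{enumerate}
\item If $\Tor^R_i(M,N)=0$ for $j\le i\le j+n$, then $\pd N<j+n$.
\item If $\Ext_R^i(N,M)=0$ for $j\le i\le j+n$, then $\pd N<j$.
\item If $\Ext_R^i(M,N)=0$ for $j\le i\le j+n$, and $j+n\ge\depth N$, then
$\idim N<j+n$.
\end{enumerate}
\end{main1}

For $N=R$, part (3) replaces the eventual vanishing of $\Ext_R^i(M,R)$ in
Ferraro's theorem by $n+1$ vanishings. This number is optimal for every $n$,
see Examples~\ref{ex:Gor} and~\ref{ex:Tor}. His criterion on bounded cohomology
is recovered, in a quantitative form valid for all $N$, in
Proposition~\ref{prop:bounded}. Our proofs make no use of the Hopf algebra
structure of $\Ext_R(\kk,\kk)$.

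For direct summands much more is true: the mere existence of a nontrivial
decomposition constrains every module over the ring. The dominant index
$\dx(R)$ is the number of extensions needed to build $\kk$ from an arbitrary
nonzero object of the singularity category, and $R$ is uniformly dominant if it
is finite \cite{udim,KT}; the definition is recalled in Section~2.

\begin{main2}[Theorems~\ref{thm:complement} and~\ref{thm:dominant}]
Suppose that $\Omega^n\kk=M\oplus M'$ with $M$ and $M'$ nonzero.
\begin{enumerate}
\item $M'$ is a direct summand of $\bigoplus_{j=1}^n(\Omega^jM)^{b_{n-j}}$.
\item $R$ is uniformly dominant, and $\dx(R)\le n-1$.
\end{enumerate}
\end{main2}

The bound in (2) is attained for every $n\geq 1$, see Example~\ref{ex:dx}. The
case $n=1$ of the theorem goes back to Nasseh and Takahashi \cite{NT}. Uniform
dominance was known for Burch rings and for rings with quasi-decomposable
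maximal ideal \cite{udim,KT}, and was recently proved for Golod rings by
Kobayashi and Mifune \cite{KM}. In Remark~\ref{rem:known} we deduce their bound
for Golod rings other than hypersurfaces, and treat the rings studied by Cuong
and Kobayashi \cite{CK}.

Together these theorems extend Takahashi's structural results from $n\le2$ to
all $n$.

\begin{main3}[Theorem~\ref{thm:classify}]
Assume that $R$ is complete. The module $\Omega^n\kk$ has a nonzero proper
direct summand of finite Gorenstein dimension if and only if the following
hold: $R\cong Q/(f)$ for a regular local ring $(Q,\n)$ and $0\ne f\in\n^2$, one
has $n\ge\dim R$, and the even Clifford algebra of the quadratic part of $f$ is
not a local ring.
\end{main3}

When $\kk$ is algebraically closed of characteristic different from $2$, the
last condition says that the quadratic part of $f$ has rank at least two.

Section~2 fixes notation and lists the known facts that we use. Section~3
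contains the proofs and ends with the examples that establish sharpness.

\section{Background and setup}

Complexes are graded homologically, $\Sigma$ is the shift, and
$\HH^i=\HH_{-i}$. Unadorned tensor products are over $R$, and
$(-)^*=\Hom_R(-,R)$. We write $X\mid Y$ if $X$ is isomorphic to a direct
summand of $Y$. The Betti and Bass numbers of $N$ are $\beta_i(N)$ and
$\mu^i(N)$. For $N\neq0$ one has $\mu^i(N)\ne0$ whenever
$\depth N\le i\le\idim N$; see \cite{FFGR,Roberts}.

\subsection*{Free complexes}
By a free complex we mean a bounded below complex $P$ of finite free modules.
Its hard truncations are denoted $P_{\le n}$, $P_{<n}$, $P_{\ge n}$ and
$P_{>n}$; the first two are subcomplexes and the last two are quotients. The
functor $-\otimes P$ on $\D(R)$ is exact and natural in $P$. If $P$ is
concentrated in degrees $a,\dots,b$, then filtering $P$ by its truncations
shows that
\begin{equation}\label{eq:window}
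\HH_i(X)=0\ \text{ for }m-b\le i\le m-a
\quad\Longrightarrow\quad \HH_m(X\otimes P)=0.
\end{equation}
We call $P$ minimal if $\partial(P)\subseteq\m P$. In that case $\kk\otimes P$
has zero differential, so it is a direct sum of shifts of $\kk$.

\subsection*{Syzygies of complexes}
Let $X$ be a complex with bounded, finitely generated homology, and let $G$ be
its minimal free resolution. Set $\Omega^sX=\coker\partial^G_{s+1}$. For a
module this is the usual syzygy. A morphism $X\to Y$ in $\D(R)$ lifts to the
minimal resolutions, and each lift induces maps $\Omega^sX\to\Omega^sY$. We use
two facts.
\begin{enumerate}
\item[(S1)] If a composite $X\to Y\to X$ is an isomorphism in $\D(R)$, then the
induced composite $\Omega^sX\to\Omega^sY\to\Omega^sX$ is an isomorphism, for any
choice of lifts. Indeed, a homotopy equivalence of minimal complexes is
bijective.
\item[(S2)] For a module $W$, every morphism $X\to\Sigma^sW$ in $\D(R)$ is
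represented by a homomorphism $\Omega^sX\to W$, that is, by a cocycle of
$\Hom_R(G,W)$. Two representatives differ by a coboundary, hence by a map with
image in $\m W$.
\end{enumerate}
The identity of $\Omega^n\kk$ represents the morphism $c$ in the exact triangle
\begin{equation}\label{eq:triangle}
F_{<n}\xra{\ \epsilon\ }\kk\xra{\ c\ }\Sigma^n\Omega^n\kk
\xra{\ \delta\ }\Sigma F_{<n}.
\end{equation}

\subsection*{The maps $\varepsilon_M^n$}
As $M/\m M$ is a direct sum of copies of $\kk$, it follows from (S2) that the
conditions below are equivalent; compare \cite[Lemma 3.7]{Ferraro}.
\begin{enumerate}
\item[(E1)] $\varepsilon_M^n\ne0$.
\item[(E2)] There are $\alpha\colon\kk\to\Sigma^nM$ and $\theta\colon M\to\kk$
with $\Sigma^n\theta\circ\alpha\ne0$.
\item[(E3)] Some homomorphism $\Omega^n\kk\to M$ has image not contained in
$\m M$.
\end{enumerate}
By Nakayama's lemma, a nonzero quotient of $\bigoplus_a\Omega^{n_a}\kk$
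satisfies (E3) with $n=n_a$ for some $a$. A Burch submodule $M$ of a module $X$
satisfies (E3) with $n=1$: by definition there is $x\in X$ with
$\m x\subseteq M$ and $\m x\not\subseteq\m M$.

\subsection*{The singularity category}
The category $\Dsg(R)$ is the Verdier quotient of the bounded derived category
of finitely generated modules by the perfect complexes. In it,
$X\cong\Sigma^s\Omega^sX$ whenever $\HH_i(X)=0$ for $i>s$. Thus every nonzero
object is a shift of a module of infinite projective dimension.

For an object $X$ of a triangulated category, $\langle X\rangle_0=0$, and
$\langle X\rangle_1$ is the closure of $X$ under shifts, finite sums and
summands. The class $\langle X\rangle_{m+1}$ consists of the summands of
extensions of an object of $\langle X\rangle_1$ by one of $\langle X\rangle_m$.
If $P$ is a free complex concentrated in $m$ consecutive degrees, then
$X\otimes P\in\langle X\rangle_m$. Following \cite{KT}, set
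\[
\dx(R)=\inf\{m\ge-1: \kk\in\langle X\rangle_{m+1}
\text{ for every nonzero }X\in\Dsg(R)\}.
\]
We also need the ghost lemma \cite[Lemma 4.11]{Rouquier}. If $g_1,\dots,g_m$ are
composable and $\Hom(\Sigma^jX,g_i)=0$ for all $i$ and $j$, then
$\Hom(Y,g_m\cdots g_1)=0$ for all $Y\in\langle X\rangle_m$. The dual statement
holds as well.

\subsection*{Gorenstein rings and hypersurfaces}
If $N$ has finite Gorenstein dimension, then $\Ext^i_R(N,R)=0$ for $i\gg0$.
Over a Gorenstein ring all modules have finite Gorenstein dimension. Over such
a ring, $\Dsg(R)$ is equivalent to the stable category of maximal
Cohen--Macaulay modules, and $\Hom_{\Dsg}(N,\Sigma^jW)\cong\Ext^j_R(N,W)$ for
$N$ maximal Cohen--Macaulay and $j\geq1$; see \cite{Buchweitz}. If $R$ is also
complete, then the first syzygy of a nonfree indecomposable maximal
Cohen--Macaulay module is again such a module \cite[Lemma 8.17]{Yoshino}.

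The ring $R$ is a hypersurface if $\widehat R\cong Q/(f)$ with $(Q,\n)$ regular.
This holds if the sequence $(b_j)$ is bounded \cite[Section 8.1]{IFR}. Let
$R=Q/(f)$ with $0\ne f\in\n^2$. The class of $f$ in $\n^2/\n^3$ is a quadratic
form $q_f$ on $V=\Hom_\kk(\n/\n^2,\kk)$, which we call the quadratic part of
$f$. By Sj\"odin \cite{Sjodin}, the algebra $\Ext_R(\kk,\kk)$ is generated by
$V$, in degree one, and a central element $\chi$ of degree two, subject to the
relations $v^2=q_f(v)\chi$. Inverting $\chi$ gives the graded endomorphism
algebra of $\kk$ in $\Dsg(R)$; see \cite[Chapter 10]{Buchweitz} and
\cite[Section 8]{AV}. In degree zero this reads
\begin{equation}\label{eq:Clifford}
\End_{\Dsg(R)}(\kk)\cong C_0(q_f),
\end{equation}
where $C_0(q_f)$ is the even Clifford algebra of $q_f$.

\section{Main Results}

Our first lemma is the source of all the splittings below. Its first assertion
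is a form of the duality between $\Ext$ and $\Tor$ used in
\cite[Lemma 3.1]{Ferraro}. The new point is to read it in $\D(R)$ after
truncating $F$.

\begin{lemma}\label{lem:split}
Let $\eta\colon\kk\to\Sigma^a\kk$ be a nonzero morphism in $\D(R)$.
\begin{enumerate}
\item The map $\HH_a(\eta\lotimes\kk)\colon\Tor_a^R(\kk,\kk)\to\Tor_0^R(\kk,\kk)$
is nonzero.
\item Suppose that $\eta=\Sigma^a\theta\circ\alpha$ for a complex $X$ and
morphisms $\alpha\colon\kk\to\Sigma^aX$ and $\theta\colon X\to\kk$. Let $n\ge a$.
There is $x\in F_a$ such that the composite
\[
\Sigma^a\kk\xra{\ \iota_x\ }\kk\otimes F_{\le n}
\xra{\ \alpha\otimes1\ }\Sigma^aX\otimes F_{\le n},
\qquad \iota_x(1)=1\otimes x,
\]
is a split monomorphism in $\D(R)$. In particular, $\kk\mid X\otimes F_{\le n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Lift $\eta$ to a chain map $F\to\Sigma^aF$. Its component $F_a\to F_0=R$
reduces modulo $\m$ to the nonzero cocycle $F_a\to\kk$ that represents $\eta$.
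Computing $\eta\lotimes\kk$ with this lift gives the assertion.

(2) The augmentation $F_{\le n}\to\kk$ induces isomorphisms
$\HH_i(\kk\otimes F_{\le n})\cong\Tor_i^R(\kk,\kk)$ for $i\le n$. By naturality
they identify $\HH_a(\eta\otimes F_{\le n})$ with the map in (1). So there is
$x\in F_a$ such that $\HH_a(\eta\otimes F_{\le n})$ does not kill $1\otimes x$.
Since $\kk\otimes F_{\le n}$ has zero differential, both $\iota_x$ and the
projection $\kk\otimes F_{\le n}\to\kk\otimes F_0=\kk$ are chain maps. The
composite
\[
\Sigma^a\kk\xra{\iota_x}\kk\otimes F_{\le n}
\xra{\alpha\otimes1}\Sigma^aX\otimes F_{\le n}
\xra{\Sigma^a\theta\otimes1}\Sigma^a\kk\otimes F_{\le n}
\longrightarrow\Sigma^a\kk
\]
is nonzero in homology, and is therefore an isomorphism.
\end{proof}

\begin{theorem}\label{thm:build}
For a module $M$ and an integer $n\ge0$, the following are equivalent:
\begin{enumerate}
\item $\varepsilon_M^a\ne0$ for some $a\le n$;
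\item $\kk\mid M\otimes F_{\le n}$ in $\D(R)$;
\item $\kk\mid M\otimes P$ in $\D(R)$ for some free complex $P$ concentrated in
degrees $0,\dots,n$.
\end{enumerate}
When they hold, $\kk$ lies in $\langle M\rangle_{n+1}$, and hence in every thick
subcategory of $\D(R)$ that contains $M$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:split} and (E2) give $(1)\Rightarrow(2)$. The implication
$(2)\Rightarrow(3)$ and the last assertion are clear.

Assume (3). After discarding a contractible summand, we may take $P$ minimal.
Choose $\sigma\colon\kk\to M\otimes P$ and $\rho\colon M\otimes P\to\kk$ with
$\rho\sigma=\id$. Their adjoints are morphisms
$\tilde\sigma\colon\kk\otimes P^*\to M$ and
$\tilde\rho\colon M\to\kk\otimes P^*$, and $\rho\sigma$ factors as
\[
\kk\longrightarrow\kk\otimes P^*\otimes P
\xra{\ \tilde\rho\tilde\sigma\otimes1\ }\kk\otimes P^*\otimes P
\longrightarrow\kk .
\]
Hence $\tilde\rho\tilde\sigma\ne0$. The complex $\kk\otimes P^*$ is a finite
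direct sum of complexes $\Sigma^{-a}\kk$ with $0\le a\le n$, and there is no
nonzero morphism $M\to\Sigma^{-a}\kk$ with $a>0$. A nonzero component of
$\tilde\rho\tilde\sigma$ thus has the form $\Sigma^{-a}\kk\to M\to\kk$. By (E2),
$\varepsilon_M^a\ne0$.
\end{proof}

\begin{corollary}\label{cor:test}
Assume that $\varepsilon_M^a\ne0$ for some $a\le n$. Let $N\ne0$ be a module and
let $j\ge0$.
\begin{enumerate}
\item If $\Tor^R_i(M,N)=0$ for $j\le i\le j+n$, then $\pd N<j+n$.
\item If $\Ext_R^i(N,M)=0$ for $j\le i\le j+n$, then $\pd N<j$.
\item If $\Ext_R^i(M,N)=0$ for $j\le i\le j+n$, and $j+n\ge\depth N$, then
$\idim N<j+n$.
\item $b_j\le\sum_{i=0}^nb_i\,\beta_{j-i}(M)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Set $P=F_{\le n}$. From $\kk\mid M\otimes P$ we obtain
\begin{gather*}
\kk\lotimes N\mid(M\lotimes N)\otimes P,\qquad
\RHom_R(N,\kk)\mid\RHom_R(N,M)\otimes P,\\
\RHom_R(\kk,N)\mid\RHom_R(M,N)\otimes P^*.
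\end{gather*}
By \eqref{eq:window}, the hypotheses of (1), (2) and (3) yield
$\beta_{j+n}(N)=0$, $\beta_j(N)=0$ and $\mu^{j+n}(N)=0$, respectively. These
give the three conclusions. For (4), take $N=\kk$ in the first relation and
compare dimensions of homology.
\end{proof}

In particular, a nonzero quotient of a finite direct sum of syzygies of $\kk$
detects finite projective and injective dimension over every local ring. Part
(4) reproves the extremal growth established in \cite[Corollary 9]{extremal}.
Next we treat vanishing in a single degree.

\begin{proposition}\label{prop:bounded}
If $\varepsilon_M^n\ne0$, then for every module $N$ and every integer $i$,
\[
\dim_\kk\HH^i\bigl(\RHom_R(M,N)\lotimes\kk\bigr)\ge\mu^{i+n}(N).
\]
\end{proposition}

\begin{proof}
Let $\eta=\Sigma^n\theta\circ\alpha\ne0$ be as in (E2), and set $m=i+n$. For a
complex $J$, the morphism $\eta$ induces a map, natural in $J$,
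\[
\eta_J\colon\HH^i\bigl(\RHom_R(\kk,J)\lotimes\kk\bigr)\longrightarrow
\HH^m\bigl(\RHom_R(\kk,J)\lotimes\kk\bigr).
\]
Since $\eta_N$ factors through $\HH^i(\RHom_R(M,N)\lotimes\kk)$, it suffices to
show that $\rank\eta_N\ge\mu^m(N)$.

Let $I$ be the minimal injective resolution of $N$, and set $J=\Sigma^{-m}I^m$.
The composite of the maps of hard truncations $I^{\ge m}\to I\to I^{\le m}$
also factors as $I^{\ge m}\to J\to I^{\le m}$. As $\Hom_R(\kk,I)$ has zero
differential, $\RHom_R(\kk,-)$ turns the last two maps into a split epimorphism
and a split monomorphism. Naturality now gives $\rank\eta_N\ge\rank\eta_J$.

Write $I^m=E^{\mu^m(N)}\oplus I'$, where $E$ is the injective hull of $\kk$ and
$\Hom_R(\kk,I')=0$. Then $\eta_J$ is a direct sum of $\mu^m(N)$ copies of
$\HH_n(\eta^\vee\lotimes\kk)$, where $\eta^\vee\colon\kk\to\Sigma^n\kk$ is the
shifted Matlis dual of $\eta$. Matlis duality gives $\eta^\vee\ne0$, so each
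copy is nonzero by Lemma~\ref{lem:split}(1).
\end{proof}

\begin{remark}
For $N=R$ the left side is $\dim_\kk\bExt^i_R(M,\kk)$, by
\cite[Lemma 1.3.3]{AV}. If it vanishes and $i+n>\depth R$, then
$\mu^{i+n}(R)=0$ and $R$ is Gorenstein. This is \cite[Main Theorem 1]{Ferraro}.
\end{remark}

We turn to direct summands. For these, the extensions implicit in $M\otimes P$
disappear after passing to syzygies.

\begin{lemma}\label{lem:tensor}
Let $M\mid\Omega^n\kk$, let $P$ be a minimal free complex concentrated in
degrees $0,\dots,s$, and let $m\ge s$. The truncation of $P$ induces a split
exact sequence
\[
0\longrightarrow\Omega^m(M\otimes P_{<s})\longrightarrow\Omega^m(M\otimes P)
\longrightarrow\Omega^{m-s}M\otimes P_s\longrightarrow0.
\]
Consequently, $\Omega^m(M\otimes P)\cong\bigoplus_{j=0}^s\Omega^{m-j}M\otimes P_j$.
\end{lemma}

\begin{proof}
Let $G$ be the minimal free resolution of $M$. There is an exact sequence of
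minimal free complexes
\[
0\longrightarrow G\otimes P_{<s}\longrightarrow G\otimes P\longrightarrow
G\otimes\Sigma^sP_s\longrightarrow0.
\]
Truncate it to degrees at least $m$ and take $\HH_m$. Since
$\HH_{m+1}(G\otimes\Sigma^sP_s)=0$, the result is the asserted exact sequence.

The construction is additive in $G$, so it suffices to prove that the sequence
splits for $M=\Omega^n\kk$. Then $G=\Sigma^{-n}F_{\ge n}$. Because $m\ge s$, the
complexes $F_{\ge n}\otimes P$ and $F\otimes P$ agree in degrees at least $n+m$,
and the same holds with $\Sigma^sP_s$ in place of $P$. So the surjection in the
sequence is a map
\[
\Omega^{n+m}(\kk\otimes P)\longrightarrow\Omega^{n+m}(\kk\otimes\Sigma^sP_s)
\]
induced by the projection $\kk\otimes P\to\kk\otimes\Sigma^sP_s$. This
projection has a section, as the differentials are zero. By (S1) the surjection
splits. The final assertion follows by induction on $s$.
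\end{proof}

\begin{theorem}\label{thm:complement}
If $\Omega^n\kk=M\oplus M'$ and $M\ne0$, then
\[
M'\ \Big|\ \bigoplus_{j=1}^n(\Omega^jM)^{b_{n-j}}.
\]
In particular, $\kk\in\langle M\rangle_1$ in $\Dsg(R)$.
\end{theorem}

\begin{proof}
Set $Z=\Omega^n\kk$. Let $\pi\colon Z\to M$ be the projection, and let
$\alpha\colon\kk\to\Sigma^nM$ be the morphism it represents. Choose a surjection
$\theta\colon M\to\kk$. By (S2), $\Sigma^n\theta\circ\alpha\ne0$.
Lemma~\ref{lem:split} provides $x\in F_n$ and a split monomorphism
\[
\sigma\colon\kk\longrightarrow M\otimes F_{\le n}
\qquad\text{with}\qquad\Sigma^n\sigma=(\alpha\otimes F_{\le n})\circ\iota_x .
\]
Let $p\colon F_{\le n}\to\Sigma^nF_n$ be the projection. By naturality,
\[
(\Sigma^nM\otimes p)\circ(\alpha\otimes F_{\le n})\circ\iota_x
=(\alpha\otimes\Sigma^nF_n)\circ(\kk\otimes p)\circ\iota_x .
\]
Therefore $(M\otimes p)\circ\sigma\colon\kk\to\Sigma^n(M\otimes F_n)$ is
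represented by the homomorphism $z\mapsto\pm\pi(z)\otimes x$, which vanishes on
$M'$.

By (S1) and Lemma~\ref{lem:tensor}, a lift of $\sigma$ induces a split injection
\[
(\sigma_0,\sigma_1)\colon Z\longrightarrow\Omega^n(M\otimes F_{\le n})
\cong W\oplus(M\otimes F_n),\qquad W=\Omega^n(M\otimes F_{<n}),
\]
in which $\sigma_1$ also represents $(M\otimes p)\circ\sigma$. Hence
$\sigma_1(M')\subseteq\m(M\otimes F_n)$ by (S2). Write
$\id_Z=\rho_0\sigma_0+\rho_1\sigma_1$. The composite
\[
M'\hookrightarrow Z\xra{\ \sigma_0\ }W\xra{\ \rho_0\ }Z\twoheadrightarrow M'
\]
is then the identity modulo $\m M'$. It is surjective by Nakayama's lemma, and
so it is bijective. Thus $M'\mid W$, and Lemma~\ref{lem:tensor} gives
$W\cong\bigoplus_{j=0}^{n-1}\Omega^{n-j}M\otimes F_j$. The last assertion
follows because $\kk\cong\Sigma^n(M\oplus M')$ in $\Dsg(R)$.
\end{proof}

The next lemma says that, up to a scalar, each endomorphism of $\Omega^n\kk$
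factors through a complex built from an arbitrary module of large projective
dimension. It was suggested by the description of bounded cohomology as
$\Ext_R(\kk,R)\otimes_\kk\Tor^R(\kk,N)$, see \cite{AV,Ferraro}.

\begin{lemma}\label{lem:factor}
Let $n\geq1$, let $\varphi$ be an endomorphism of $Z=\Omega^n\kk$, and let $N$
be a module with $\pd N>n$. Set $W=\Omega^{n-1}(\Omega^{n+2}N\otimes F_{<n})$.
There are an element $r\in R$ and homomorphisms $Z\to W\to Z$ whose composite
is congruent to $\varphi+r\id_Z$ modulo $\m Z$.
\end{lemma}

\begin{proof}
Set $L=F_{<n}$, and let $P$ be the minimal free resolution of $\Sigma^{-n-1}N$.
Then $P_0\ne0$ and $P_{>0}\simeq\Sigma\Omega^{n+2}N$. Thus
$Y=L\otimes P_{>0}$ satisfies $\Omega^nY\cong W$.

Choose $x\in P_0$ and $\lambda\colon P_0\to R$ with $\lambda(x)=1$. They define
chain maps
\[
\lambda\colon P_{\le0}\to R,\qquad
\bar\lambda\colon\kk\otimes P\to\kk,\qquad
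\iota\colon\kk\to\kk\otimes P_{\le0},\quad \iota(1)=1\otimes x,
\]
where the last two use the minimality of $P$. Note that
$(\kk\otimes\lambda)\circ\iota=\id_\kk$. In the diagram below the rows are exact
triangles, the bottom one being \eqref{eq:triangle}.
\[
\begin{CD}
L\otimes P_{\le0}@>>>L\otimes P@>>>Y@>{w}>>\Sigma L\otimes P_{\le0}\\
@V{L\otimes\lambda}VV @V{\bar\lambda\circ(\epsilon\otimes P)}VV @VV{h}V
@VV{\Sigma L\otimes\lambda}V\\
L@>{\epsilon}>>\kk@>{c}>>\Sigma^nZ@>{\delta}>>\Sigma L
\end{CD}
\]
The left square commutes, so there is a morphism $h$ that makes the whole
diagram commute.

Set $\gamma=\delta\circ\Sigma^n\varphi\circ c\colon\kk\to\Sigma L$. The complex
$\Sigma L\otimes P\simeq\Sigma^{-n}L\otimes N$ has homology only in negative
degrees, so $\Hom_{\D(R)}(\kk,\Sigma L\otimes P)=0$. The top triangle therefore
yields $g\colon\kk\to Y$ with $wg=(\gamma\otimes P_{\le0})\circ\iota$. Now
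\[
\delta hg=(\Sigma L\otimes\lambda)\circ(\gamma\otimes P_{\le0})\circ\iota
=\gamma\circ(\kk\otimes\lambda)\circ\iota=\delta\circ\Sigma^n\varphi\circ c .
\]
By the bottom triangle, $hg-\Sigma^n\varphi\circ c$ is the composite of $c$ with
an endomorphism of $\kk$, which is multiplication by some $r\in R$. So $hg$ is
represented by $\varphi+r\id_Z$.

On the other hand, a lift of $g$ induces a map $Z\to\Omega^nY$, and $h$ is
represented by a map $\Omega^nY\to Z$. Their composite also represents $hg$.
The lemma follows from (S2).
\end{proof}

\begin{theorem}\label{thm:dominant}
Suppose that $\Omega^n\kk=M\oplus M'$ with $M$ and $M'$ nonzero. For every
module $N$ of infinite projective dimension, one of $M$ and $M'$ is a direct
summand of $\Omega^{n-1}(\Omega^{n+2}N\otimes F_{<n})$. Moreover,
$\dx(R)\le n-1$.
\end{theorem}

\begin{proof}
Note that $n\ge1$. Apply Lemma~\ref{lem:factor} to the projection $\varphi$ onto
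$M$. The map $\varphi+r\id$ is multiplication by $1+r$ on $M$ and by $r$ on
$M'$, and one of these elements is a unit. Let $M''$ be the corresponding
summand. By Nakayama's lemma the composite $M''\to W\to M''$ is surjective,
hence bijective. So $M''\mid W$.

In $\Dsg(R)$, the module $W$ is isomorphic to a shift of
$\Omega^{n+2}N\otimes F_{<n}$, which lies in $\langle N\rangle_n$. Thus
$M''\in\langle N\rangle_n$. Theorem~\ref{thm:complement} gives
$\kk\in\langle M''\rangle_1\subseteq\langle N\rangle_n$.
\end{proof}

\begin{remark}\label{rem:known}
Assume that $R$ is not a hypersurface. If $R$ is Golod of embedding dimension
$e$, then $\Omega^{e+1}\kk$ is decomposable by \cite[Theorem 1.1]{CDEKPU}. So
$\dx(R)\le e$, which is the bound of \cite{KM}. If $\Omega^a\kk\mid\Omega^b\kk$
for some $a\ne b$, as in \cite{CK}, then the two modules are nonzero and not
isomorphic, because $(b_j)$ is unbounded. So $\Omega^b\kk$ is decomposable and
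$\dx(R)\le b-1$. This includes the Burch rings of depth zero, for which
$\kk\mid\Omega^2\kk$ by \cite[Theorem 4.1]{DKT}.
\end{remark}

One more lemma is needed for the classification. A related periodicity
argument appears in \cite{CK}.

\begin{lemma}\label{lem:hyper}
If $R$ is Gorenstein and $\Omega^n\kk$ is decomposable, then $R$ is a singular
hypersurface and $n\ge\dim R$.
\end{lemma}

\begin{proof}
We may assume that $R$ is complete. Set $Z=\Omega^n\kk$. Applying
Theorem~\ref{thm:complement} to both summands of a nontrivial decomposition
gives
\begin{equation}\label{eq:self}
Z\ \Big|\ \bigoplus_{j=1}^n(\Omega^jZ)^{b_{n-j}}.
\end{equation}
By iteration, $Z$ is a summand of a direct sum of arbitrarily high syzygies of
$\kk$. Hence $R$ is not regular and $Z$ is maximal Cohen--Macaulay. The depth
lemma gives $\depth Z=\min\{n,\dim R\}$, so $n\ge\dim R$. Also, $Z$ has no
nonzero free summand, since otherwise $\kk$ would be perfect by
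Theorem~\ref{thm:build}.

It follows that the syzygies of each indecomposable summand of $Z$ are
indecomposable. By \eqref{eq:self} and the Krull--Schmidt theorem, each
indecomposable summand $X$ of $Z$ is isomorphic to $\Omega^jX'$ for some
$j\ge1$ and some indecomposable summand $X'$ of $Z$. There are finitely many
such summands up to isomorphism, so one of them satisfies $X\cong\Omega^jX$ for
some $j\ge1$. Its Betti numbers are bounded. By Corollary~\ref{cor:test}(4) the
sequence $(b_j)$ is bounded too, and so $R$ is a hypersurface.
\end{proof}

\begin{theorem}\label{thm:classify}
Let $R$ be complete and let $n\ge0$. The following are equivalent:
\begin{enumerate}
\item $\Omega^n\kk$ has a nonzero proper direct summand of finite Gorenstein
dimension;
\item $\Omega^n\kk$ is decomposable, and some module $N$ of infinite projective
dimension satisfies $\Ext_R^i(N,R)=0$ for $i\gg0$;
\item $\Omega^n\kk$ is decomposable and $R$ is Gorenstein;
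\item $R\cong Q/(f)$ with $(Q,\n)$ regular and $0\ne f\in\n^2$, one has
$n\ge\dim R$, and $C_0(q_f)$ is not a local ring.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication $(1)\Rightarrow(3)$ follows from Corollary~\ref{cor:test}(3)
with $N=R$, and $(3)\Rightarrow(1)$ is clear. If (3) holds, then $R$ is singular
by Lemma~\ref{lem:hyper}, so (2) holds with $N=\kk$.

Assume (2). The complexes $X$ for which $\RHom_R(X,R)$ has bounded homology form
a thick subcategory of the bounded derived category that contains $R$ and $N$.
By Theorem~\ref{thm:dominant} it contains $\kk$. So $R$ is Gorenstein, and (3)
holds.

In view of Lemma~\ref{lem:hyper}, it remains to consider $R=Q/(f)$ with
$0\ne f\in\n^2$ and $n\ge\dim R$, and to show that $Z=\Omega^n\kk$ is
indecomposable exactly when $C_0(q_f)$ is local. The module $Z$ is maximal
Cohen--Macaulay, and it has no nonzero free summand by Theorem~\ref{thm:build}.
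By \eqref{eq:Clifford}, its stable endomorphism ring is $C_0(q_f)$. If $Z$ is
indecomposable, then $\End_R(Z)$ is local, and so is its nonzero quotient
$C_0(q_f)$. If $Z$ is decomposable, then the projection onto a nonzero proper
summand gives an idempotent of $C_0(q_f)$ different from $0$ and $1$, because
neither summand is free.
\end{proof}

Conditions (1)--(3) ascend to the completion, and $C_0(0)$ is the even part of
an exterior algebra, which is local. We obtain the following strong answer to
Takahashi's question, with no assumption of completeness.

\begin{corollary}
Suppose that some syzygy of $\kk$ is decomposable. Then either $R$ is a
hypersurface of multiplicity two, or every module of finite Gorenstein dimension
has finite projective dimension. If a syzygy of $\kk$ has a nonzero proper direct
summand of finite Gorenstein dimension, then the first alternative holds.\qed
\end{corollary}

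We finish by showing that our bounds are sharp. Fix $n\ge1$ and a field $\kk$.
The first example shows that $n$ vanishings of $\Ext_R^i(M,R)$ do not force $R$
to be Gorenstein. The module is a spherical approximation of $\kk$, in the
manner of Auslander and Bridger \cite{AB}.

\begin{example}\label{ex:Gor}
Let $A=\kk[z]/(z^2)$, let $B=\kk[\![x_1,\dots,x_{n-1},u,v]\!]/(u,v)^2$, and let
$R=A\otimes_\kk B$. This ring has depth $n-1$ and is not Gorenstein. We construct
$M$ with $\varepsilon_M^n\ne0$ and $\Ext^i_R(M,R)=0$ for $1\le i\le n$.

Set $\mu^i=\mu^i(R)$, so that
$\RHom_R(\kk,R)\cong\bigoplus_{i\ge n-1}(\Sigma^{-i}\kk)^{\mu^i}$. The
augmentations define a morphism
\[
\gamma\colon C=\bigoplus_{i=n-1}^n(\Sigma^{-i}F_{<i})^{\mu^i}
\longrightarrow\RHom_R(\kk,R).
\]
The map $\HH^i(\gamma)$ is surjective for $1\le i\le n$ and injective for
$i\ge2$. So the cone of $\gamma$ has no cohomology in degrees $1,\dots,n$. Since
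$\Ext^i_R(\kk,R)=0$ for $i<n-1$, the complex $C^*$ has homology only in degree
$1$; say $C^*\simeq\Sigma Y$. The adjoint $\zeta\colon\kk\to C^*$ of $\gamma$
determines an exact sequence
\[
0\longrightarrow Y\longrightarrow M\xra{\ \theta\ }\kk\longrightarrow0,
\]
and $\RHom_R(M,R)$ is the cone of $\gamma$. Thus $\Ext^i_R(M,R)=0$ for
$1\le i\le n$.

Let $\xi\in\Ext^1_R(\kk,\kk)$ come from the generator of the polynomial ring
$\Ext_A(\kk,\kk)$. The K\"unneth formula shows that $\xi^n\ne0$. It also shows
that $\xi$ annihilates $\Ext_R(\kk,R)$, because $\Ext_A(\kk,A)$ is concentrated
in degree zero. As $C^*\in\langle R\rangle_n$, the dual ghost lemma gives
$\Sigma^n\zeta\circ\xi^n=0$. So $\xi^n$ factors through $\Sigma^n\theta$, and
$\varepsilon_M^n\ne0$ by (E2).
\end{example}

For $\Tor$, the bound is attained by a quotient of $\Omega^n\kk$.

\begin{example}\label{ex:Tor}
Let $R=\kk[\![x_1,\dots,x_n,y_1,\dots,y_n]\!]/(x_1y_1,\dots,x_ny_n)$, and set
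$M=R/(x_1,\dots,x_n)$ and $X=R/(y_1,\dots,y_n)$. Over the regular ring
$S=\kk[\![y_1,\dots,y_n]\!]$ one has $\Omega^n_S\kk\cong S$, so there is a nonzero
composite $\kk\to\Sigma^nS\to\Sigma^n\kk$ in $\D(S)$. It remains nonzero after
restriction along $R\to S$, because this ring map has a section. Thus
$\varepsilon_M^n\ne0$. Since $M$ is cyclic, (E3) shows that it is a quotient of
$\Omega^n\kk$.

Let $G$ be the minimal free resolution of $X$, and set
$N=\coker(G_{n-1}^*\to G_n^*)$. The module $X$ is nonfree and maximal
Cohen--Macaulay over the Gorenstein ring $R$. So the sequence
\[
0\longrightarrow X^*\longrightarrow G_0^*\longrightarrow\cdots\longrightarrow
G_n^*\longrightarrow N\longrightarrow0
\]
is exact, and $\pd N=\infty$. For $1\le i\le n$, this sequence exhibits
$\Tor_i^R(M,N)$ as a quotient of $\Ext_R^{n-i}(X,M)$. The latter is zero, because
$y_1,\dots,y_n$ is an $M$-regular sequence that annihilates $X$. Hence
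$\Tor_i^R(M,N)=0$ for $1\le i\le n$.
\end{example}

\begin{example}\label{ex:dx}
Let $R_0=\kk[\![y,z]\!]/(yz)$ and $R=R_0[\![x_1,\dots,x_{n-1}]\!]$. The even
Clifford algebra of the form $yz$ contains $\kk\times\kk$, so $\Omega^n\kk$ is
decomposable by Theorem~\ref{thm:classify}. We show that $\dx(R)=n-1$.

Set $S=\kk[\![x_1,\dots,x_{n-1}]\!]$. Let
$\xi_1,\dots,\xi_{n-1}\in\Ext_R^1(\kk,\kk)$ be the restrictions along $R\to S$ of
a basis of $\Ext^1_S(\kk,\kk)$. Since $\Ext_S(\kk,\kk)$ is an exterior algebra
and $R\to S$ has a section, the product $\eta=\xi_1\cdots\xi_{n-1}$ is nonzero.
It is nonzero in $\Dsg(R)$ as well. Otherwise it would factor through a perfect
complex, and Lemma~\ref{lem:split} would make $\kk$ perfect.

Let $N=R/(y)$, a nonfree maximal Cohen--Macaulay module. The extensions $\xi_i$
split over $R_0$, and $\Ext_R(N,-)\cong\Ext_{R_0}(R_0/(y),-)$. So each $\xi_i$
acts as zero on $\Ext_R(N,\kk)$. As $\Sigma^2N\cong N$ in $\Dsg(R)$, it follows
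that $\Hom_{\Dsg}(\Sigma^jN,\xi_i)=0$ for all $j$. The ghost lemma now gives
$\kk\notin\langle N\rangle_{n-1}$. Thus $\dx(R)\ge n-1$, and
Theorem~\ref{thm:dominant} gives equality.
\end{example}

\begin{remark}
Examples~\ref{ex:Gor} and~\ref{ex:Tor} concern modules with
$\varepsilon_M^n\neq0$ and quotients of $\Omega^n\kk$. We do not know whether,
for direct summands of $\Omega^n\kk$, the number $n+1$ in
Corollary~\ref{cor:test} can be replaced by one that is independent of $n$.
\end{remark}

\end{document}
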